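\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}\newcommand{\BB}{\mathfrak B}
\newcommand{\mm}{\mathfrak m}\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}\newcommand{\om}{\omega}
\newcommand{\ld}{\lambda}\newcommand{\Ld}{\Lambda}
\newcommand{\g}{\gamma}\newcommand{\s}{\sigma}
\newcommand{\Dl}{\Delta}\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}\newcommand{\ft}{\widehat}
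\newcommand{\wt}{\widetilde}\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\lin}{\mathrm{lin}}\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ent}{Ent}\DeclareMathOperator{\Cov}{Cov}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ {\bf Step #1: #2.}}

\title[Hyperbolic $O(N)$ model in three dimensions]
{Hyperbolic $O(N)$ linear sigma model in three dimensions:
mean-field limit and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large $N$ limit of the invariant Gibbs dynamics for the
hyperbolic $O(N)$ linear sigma model on $\T^3$, with or without stochastic
damping, at every positive mass and coupling. Each component stays within
$O(N^{-1/2})$ of a free Gaussian wave, uniformly in the ultraviolet cutoff
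and, in the damped case, uniformly in time. This rate is optimal. The bound
also holds for the stationary solutions of the renormalized system obtained
by removing the cutoff first. We further show that the Wick square of the
field has Gaussian fluctuations, whose time correlations solve an explicit
Volterra equation that depends on the coupling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hyperbolic $O(N)$ linear sigma model in three dimensions}

Fix $m,\ld>0$ and $\kappa\ge0$. Our subject is the system
\begin{equation}\label{formal}
(\dt^2+\kappa\dt+m-\Dl)u_j=-\frac\ld N\sum_{k=1}^Nu_k^2u_j+\sqrt{2\kappa}\,\xi_j,
\qquad j=1,\dots,N,
\end{equation}
on $\T^3=(\R/2\pi\Z)^3$, where the $\xi_j$ are independent space-time white
noises. It is Hamiltonian when $\kappa=0$. When $\kappa>0$, it is the
canonical stochastic quantization \cite{RSS} of Wilson's $O(N)$ linear sigma
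model \cite{Wilson}. We ask what happens in equilibrium as $N\to\infty$.

In two dimensions much is known. Shen, Smith, Zhu, and Zhu \cite{SSZZ}
obtained the mean-field limit of the parabolic dynamics and, for large mass,
convergence of the measure to the Gaussian free field. Delgadino and Smith
\cite{DS} removed the condition on the mass, and the fluctuations of
$O(N)$-invariant observables were identified in \cite{SSZZ,SZZ2}. Liu, Liu,
and Oh \cite{LLO} initiated the study of the wave problem. Among other
results, they proved that on $\T^2$ the damped Gibbs dynamics converges in
probability to the linear one, at the rate $N^{-1/2}$ on bounded time
intervals. See \cite{CLL,Cz} for later work on $\T^2$.

In three dimensions, Shen, Zhu, and Zhu \cite{SZZ1} proved convergence of the
measure for large mass or small coupling, as well as tightness of the Wick
square, whose limit they left open. For the wave equation, already the case
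$N=1$, $\kappa=0$ is a deep theorem of Bringmann, Deng, Nahmod, and Yue
\cite{BDNY}; see also \cite{OWZ} for noise smoother than white. We know of no
large $N$ result for \eqref{formal} on $\T^3$.

The argument of \cite{LLO} rests on the fact that on $\T^2$ the Wick cube
exists at each fixed time and is small by a law of large numbers. This fails
on $\T^3$. With a frequency cutoff $M$, a Fourier coefficient of one
component of the Wick cube has variance of order $N^{-1}\log M$, so a
fixed-time argument needs $N\gg\log M$. In particular, it says nothing about
the continuum model. Moreover, a second renormalization is needed, and
already for $N=1$ the Gibbs measure is singular with respect to the free
field \cite{BG2}.

\subsection{Large $N$ limit of the invariant Gibbs dynamics}

Let $\om_n=(m+|n|^2)^{1/2}$. For $K\in\{1,2,4,\dots\}$, let $P_K$ be the
projection onto the frequencies $|n|\le K$, and set
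\[
c_K=\sum_{|n|\le K}\om_n^{-2},\qquad
\g_K=\beta\sum_{\substack{n_1+n_2+n_3=0\\|n_i|\le K}}\prod_{i=1}^3\om_{n_i}^{-2},
\qquad\beta=\frac{2\ld^2(N+2)}{N^2}.
\]
For $u=(u_1,\dots,u_N)$, the renormalized nonlinearity is
\[
F_K(u)=f_K(u)+\g_KP_Ku,\qquad
f_K(u)=\frac\ld N\big(|P_Ku|^2-(N+2)c_K\big)P_Ku .
\]
Given a dyadic cutoff $M$, consider
\begin{equation}\label{NLW}
(\dt^2+\kappa\dt+m-\Dl)u=-P_MF_M(u)+\sqrt{2\kappa}\,\xi .
\end{equation}
Let $\mu_1$ be the Gaussian free field with covariance $(m-\Dl)^{-1}$ and let
$\mu_0$ be white noise. With the normalized Lebesgue measure on $\T^3$, put
$d\rho=\mathcal Z^{-1}e^{-V}d\mu_1^{\otimes N}$, where
\[
V(u)=\int_{\T^3}\frac\ld{4N}\big(|P_Mu|^4-2(N+2)c_M|P_Mu|^2\big)
+\frac{\g_M}2|P_Mu|^2\,dx .
\]
Since $\nabla V=P_MF_M$, \eqref{NLW} is the product of a finite-dimensional
Hamiltonian or Langevin system and a linear one, and it preserves
$\rho\otimes\mu_0^{\otimes N}$. From now on $u$ is the stationary solution:
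$\vec u(0)=(u,\dt u)(0)$ has this law and is independent of $\xi$. Let
$u^\lin$ solve
\begin{equation}\label{LW}
(\dt^2+\kappa\dt+m-\Dl)u^\lin=\sqrt{2\kappa}\,\xi
\end{equation}
with the same data. We write $\HH^s=H^s\times H^{s-1}$.

\begin{theorem}\label{THM:1}
Let $\eps>0$ and $2\le q<\infty$. Put $\Theta(T)=1$ if $\kappa>0$ and
$\Theta(T)=1+T$ if $\kappa=0$. There is $C=C(m,\ld,\kappa,\eps,q)$ such that
the following hold for all $N$, all dyadic $M$, all $j\le N$, and all $T\ge0$.

\smallskip\noindent\textup{(i)} We have
\[
\|\vec u_j-\vec u_j^{\,\lin}\|_{L^q(\Omega;C([T,T+1];\HH^{-1/2-\eps}))}
\le C\,\Theta(T)\,N^{-1/2}.
\]

\noindent\textup{(ii)} One can couple $u$ with independent stationary
Gaussian solutions $\Phi_1,\dots,\Phi_N$ of \eqref{LW}, driven by the same
noises and satisfying $\vec\Phi_j(t)\sim\mu_1\otimes\mu_0$, so that
\[
\|\vec u_j-\vec\Phi_j\|_{L^2(\Omega;C([T,T+1];\HH^{-1/2-\eps}))}
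\le C\,\Theta(T)\,N^{-1/2}.
\]
\end{theorem}

The process $\Phi_j$ is the equilibrium solution of the mean-field equation,
whose nonlinearity $\ld\E[\wick{\Phi_j^2}]\Phi_j$ vanishes. In the
Hamiltonian case the approximation is valid up to times $o(N^{1/2})$. Since
$C$ does not depend on $M$, we may remove the cutoff before sending $N$ to
infinity.

\begin{theorem}\label{THM:2}
Fix $N$. As $M\to\infty$, the laws of $(\vec u,\vec\Phi,\xi)$ are tight in
$C(\R_+;\HH^{-1/2-\eps})^2\times\mathcal D'$. For every limit point, $u$ is
stationary, the law of $u(t)$ is a limit point of the measures $\rho$, and
\[
(\dt^2+\kappa\dt+m-\Dl)u=-\lim_{K\to\infty}F_K(u)+\sqrt{2\kappa}\,\xi ,
\]
where the limit exists almost surely in the sense of space-time
distributions. Every limit point obeys both bounds of Theorem \ref{THM:1}.
\end{theorem}

\subsection{Fluctuations}

The interaction survives in the observable
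\[
\s(t)=N^{-1/2}\big(|P_Mu(t)|^2-Nc_M\big),
\]
whose Fourier coefficients we denote by $\s_n(t)$. Let $\A(t,n)$ solve
$\A''+\kappa\A'+\om_n^2\A=0$ with data $(1,0)$, and define
\[
\Pi_n(t)=\sum_{k+l=n}\frac{\A(t,k)\A(t,l)}{\om_k^2\om_l^2}.
\]
We will see that $\Pi_n\in H^1_{\rm loc}([0,\infty))$.

\begin{theorem}\label{THM:3}
Let $N\to\infty$ and $M\to\infty$ at arbitrary relative speed.

\smallskip\noindent\textup{(i)} The finite-dimensional distributions of
$\{\s_n(t)\}$ converge to those of a centered stationary Gaussian process
with $\E[\s_n(t)\overline{\s_{n'}(0)}]=\delta_{nn'}S_n(t)$ for $t\ge0$, where
$S_n$ is the unique continuous solution of
\begin{equation}\label{Volt}
S_n(t)=\frac{2\Pi_n(t)}{1+\ld\Pi_n(0)}+\ld\int_0^t\Pi_n'(t-s)S_n(s)\,ds .
\end{equation}

\noindent\textup{(ii)} For any couplings of $u(0)\sim\rho$ with
$\phi\sim\mu_1^{\otimes N}$,
\[
\liminf\ \sum_{j=1}^N\E\Big|\int_{\T^3}(u_j(0)-\phi_j)\,dx\Big|^2>0 .
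\]
In particular, the rate in Theorem \ref{THM:1}\,\textup{(ii)} is optimal.
\end{theorem}

At $t=0$ we get $S_n(0)=2\Pi_n(0)/(1+\ld\Pi_n(0))$. This is the
three-dimensional counterpart of the formula in \cite{SSZZ}, and it
identifies the limit asked for in \cite[Section 1.4]{SZZ1}. Since $M$ may
grow arbitrarily fast, a diagonal argument extends Theorem \ref{THM:3} to the
solutions of Theorem \ref{THM:2}.

Let us describe the proof. Its core is Proposition \ref{PROP:avg}: the
increment $F_K(u)-F_{K/2}(u)$, which is not small at a fixed time, has time
integral $O(K^{-\delta})$, uniformly in $N$ and $M$. We average over times
of length $K^{-9/10}$. There the linear flow already produces oscillation,
while a single Duhamel iterate describes the nonlinear flow. That iterate
contains the force at all scales up to $M$, and we control the scales above a
power of $K$ by the very quantity we are estimating. Stationarity reduces all
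other terms to equal-time estimates. These follow from a transport-entropy
inequality for $\rho$ (Proposition \ref{PROP:stat}).

Several ideas come from elsewhere. Section \ref{SEC:3} adapts the variational
method of Barashkov and Gubinelli \cite{BG1}; the use of an $O(1)$ bound on a
total entropy to get the rate $N^{-1/2}$ is as in \cite{DS}. Giving meaning
to a nonlinearity through stationary time averages is the principle behind
energy solutions \cite{GJ,GuJ}, although we do not use the noise. The
cancellation of $\g_K$ in Section \ref{SEC:5} is a form of the sine
cancellation of \cite{GKO,Bring,BDNY}. The compactness argument follows
\cite{AC,BTT}, and Section \ref{SEC:6} uses Dyson--Schwinger equations as in
\cite{SSZZ,SZZ2}.

\begin{remark}
We treat Gibbsian data only. We also do not prove that the limit point in
Theorem \ref{THM:2} is unique for fixed $N$; for $N=1$ and $\kappa=0$,
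convergence of the truncated flows is the subject of \cite{BDNY}. The large
$N$ limit is the same for all limit points.
\end{remark}

\section{Notations and preliminary lemmas}\label{SEC:2}

\subsection{Notations}

Constants may depend on $m,\ld,\kappa$ and on exponents such as $q,\eps$, but
never on $N$ or $M$. We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt
norm, \emph{not} normalized by $N$, and $\|\cdot\|_p$ for the norm of
$L^p(\T^3)$. For a matrix field, $\|\cdot\|_\op$ is the supremum in $x$ of
the operator norm. The letters $K,L,\Ld$ denote dyadic numbers,
$\Dl_K=P_K-P_{K/2}$ with $P_{1/2}=0$, $\om=(m-\Dl)^{1/2}$, and
$e_n=e^{in\cdot x}$.

Let $\D(t,n)$ solve the equation of $\A(t,n)$ with data $(0,1)$. We regard
$\A(t)$ and $\D(t)$ as Fourier multipliers. For $t\ge0$,
\begin{equation}\label{prop}
\begin{gathered}
\A'=-\om^2\D,\quad|\A|,|\D'|\le1,\quad|\D|\le t,\quad\A=\cos(t\om)+O(t),\\
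\om|\D|+|\D'|+\om^{-1}|\D''|\les e^{-ct},
\end{gathered}
\end{equation}
where $c>0$ if $\kappa>0$ and $c=0$ otherwise.

If $\mathsf H$ is a Hilbert space and $X\in\mathsf H^N$ has an
$O(N)$-invariant law, then
\begin{equation}\label{sym}
\|X_j\|_{L^q(\Omega;\mathsf H)}\les N^{-1/2}\|X\|_{L^q(\Omega;\mathsf H^N)},
\qquad q\ge2 .
\end{equation}
Indeed, $X_j$ has the law of $|g|^{-1}\sum_kg_kX_k$, where $g$ is an
independent standard Gaussian vector. Since $|g|$ is independent of $g/|g|$
and $\E|g|^q\ge N^{q/2}$, \eqref{sym} follows from equivalence of Gaussian
moments.

\subsection{Wick powers and their products}

Define the symmetric tensor
\[
\TT(a,b,c)=\frac{2\ld}N\big((a\cdot b)c+(a\cdot c)b+(b\cdot c)a\big),
\qquad a,b,c\in\R^N .
\]
It satisfies $|\TT(a,b,c)|\le6\ld N^{-1}|a||b||c|$ and
$|\TT|^2=6N\beta\les1$. Given $c\ge0$, let
\[
f(y)=\frac\ld N\big(|y|^2-(N+2)c\big)y,\qquad
W(y)=\frac\ld N\big(|y|^2-(N+2)c\big)\Id+\frac{2\ld}Nyy^T .
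\]
Then
\begin{equation}\label{exp}
f(y+v)=f(y)+W(y)v+\tfrac12\TT(y,v,v)+\tfrac16\TT(v,v,v).
\end{equation}
We set $W_K(u)=W(P_Ku)$ with $c=c_K$. When $y$ is a Gaussian field, $c$ is
the variance of one component, so that $f(y)=\frac16\wick{\TT(y,y,y)}$ and
$W(y)=\frac12\wick{\TT(y,y,\cdot)}$.

A \emph{free family} is a collection of centered, jointly Gaussian,
$\R^N$-valued fields whose joint law is translation invariant, whose $N$
components are i.i.d., and which satisfy $\E|\ft y_1(n)|^2\les\om_n^{-2}$.
For two such fields let $C(n)=\E[\ft y_1(n)\overline{\ft y_1'(n)}]$, which
will always be real and even, and let $\check C=\sum C(n)e_n$. Wick's theorem
gives
\begin{equation}\label{cov}
\E[W(y)(x)W(y')(0)]=3\beta\check C(x)^2\,\Id,\qquad
\E[f(y)(x)\cdot f(y')(0)]=N\beta\check C(x)^3 .
\end{equation}
A \emph{vertex} of degree $a\in\{1,2,3\}$ is a field
$\wick{\mathsf a(y,\dots,y)}$, where $\mathsf a$ is a symmetric $a$-linear
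map into a Euclidean space with $|\mathsf a|\les1$. The fields $N^{-1/2}y$,
$\TT(y,\cdot,\cdot)$, $W(y)$, and $f(y)$ are vertices.

When all frequencies in play are $\les\Ld$, we write $X\prec b$ if
$\|X\|_{L^q(\Omega)}\les_{q,\eps}\Ld^\eps b$ for all $q<\infty$ and $\eps>0$.
We use the Wiener chaos estimate
$\|X\|_{L^q(\Omega)}\les_dq^{d/2}\|X\|_{L^2(\Omega)}$ for Gaussian
polynomials of degree at most $d$ with values in any Banach space
\cite[Section 3.2]{LT}.

\begin{lemma}\label{LEM:prod}
Let $\mathsf A,\mathsf B$ be vertices of degrees $a,b$, built from a free
family with frequencies $\les\Ld$, and let $K\les\Ld$.

\smallskip\noindent\textup{(i)} For any multiplier $|\mm|\le1$, we have
$\|\mm P_K\mathsf A\|_\infty\prec K^{a/2}$.

\smallskip\noindent\textup{(ii)} Let
$|\mm(k)|\les K^{-2}\ind_{|k|\les K}$ and $(a,b)\in\{(1,3),(2,2),(2,3)\}$.
For any bilinear product of norm $\les1$, each Fourier coefficient of
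$\mathsf A\cdot\mm\mathsf B$ differs from its doubly contracted part
\textup(zero if $a=1$\textup) by a term $\prec K^{-1}$. In particular, for
all $n$ and all $|l|\les K$,
\[
\big|\big(W(y)\,\mm f(y')\big)\ft{\ }(n)-\cc(n)\ft y'(n)\big|
+\big|\big(W(y)\,\mm(W(y')e_l)\big)\ft{\ }(n)-\cc(n)\delta_{nl}\Id\big|
\prec K^{-1},
\]
where $\cc(n)=3\beta\sum_{n_1+n_2+n_3=n}C(n_1)C(n_2)\mm(n_3)=O(N^{-1})$.
\end{lemma}

\begin{proof}
Let $g_a$ be the $a$-fold convolution of $\jb n^{-2}\ind_{|n|\les\Ld}$, with
$g_0=\delta_0$. Then $g_2\les\jb n^{-1}$, $g_3\les\log(2\Ld)$, and
$\E|\ft{\mathsf A}(n)|^2\les g_a(n)$. Part (i) follows from translation
invariance, the Wiener chaos estimate, and Bernstein's inequality.

In (ii), the term with $r$ contractions has second moment
\[
\les\sum_{p+p'=n}g_{a-r}(p)\,g_{b-r}(p')\Big(\sum_kg_r(k)|\mm(p'+k)|\Big)^2 .
\]
The constant is independent of $N$, because contracting one tensor against
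another gives a Hilbert--Schmidt norm at most the product of the two norms.
For $r=0$ this is
$\les K^{-4}\log(2\Ld)\sum_{|p'|\les K}\jb{n-p'}^{-1}\les K^{-2}\log(2\Ld)$.
For $r=1$ the inner sum is $\les K^{-1}$, which gives
$K^{-2}g_{a+b-2}(n)\les K^{-2}\log(2\Ld)$. The terms with $r=2$ are computed
from \eqref{cov}, using the multiplier $\mm(\cdot+l)$ for the second one.
\end{proof}

\begin{lemma}\label{LEM:op}
Let $H$ be a random operator on $L^2(\T^3;\R^N)$ with
$\|H\|_{L^2\to L^2}\prec1$. Suppose that its Fourier blocks $H_{nl}$ have
operator norms $\prec K^{-1}+\delta_{nl}K^{-3/4}$ for $|n|,|l|\le K^{1/4}$.
Then $\|H\|_{H^{1/4}\to H^{-1/4}}\prec K^{-1/16}$. This applies to
multiplication by $\TT(y,\mm f(y'),\cdot)$, when $y,y'$ have frequencies
$\les K$ and $\mm$ is as in Lemma \ref{LEM:prod}\,\textup{(ii)}.
\end{lemma}

\begin{proof}
Frequencies above $K^{1/4}$, in the input or the output, gain $K^{-1/16}$.
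The remaining part is bounded by the $\ell^2$-sum of the norms of the blocks,
which is $\prec K^{-1/4}$. The last claim follows from Lemma \ref{LEM:prod}.
\end{proof}

\subsection{Lattice sums}

For $K\ge2$, let $\sum^*$ denote the sum over $n_1+n_2+n_3=n$ with
$K/2<\max|n_i|\le K$. Set
\[
\Gamma_{K,n}(t)=\beta\sum\nolimits^*\prod_{i=1}^3\frac{\A(t,n_i)}{\om_{n_i}^2},
\qquad\text{so that}\qquad\Gamma_{K,0}(0)=\g_K-\g_{K/2}.
\]

\begin{lemma}\label{LEM:count}
\textup{(i)} We have $\sum^*\prod\om_{n_i}^{-2}\les1$ and
$|\Gamma_{K,n}(0)-\Gamma_{K,0}(0)|\les N^{-1}|n|/K$. In particular,
$\g_K\les N^{-1}\log(2K)$.

\smallskip\noindent\textup{(ii)} Let $\tau=K^{-9/10}$, $|n|\le K^{1/8}$, and
$t_1,t_2,t_3\in[0,\tau]$. Then
\[
\sum\nolimits^*\prod_{i=1}^3\om_{n_i}^{-2}\,
\Big|\frac1\tau\int_0^\tau\prod_{i=1}^3\A(|t-t_i|,n_i)\,dt\Big|\les K^{-1/40}.
\]
\end{lemma}

\begin{proof}
(i) The sum equals $\sum_ka(n-k)g(k)$, where
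$a=\om^{-2}\ind_{K/2<|\cdot|\le K}$ and $0\le g(k)\les\jb k^{-1}$ does not
depend on $n$. This gives the first bound. If $|n|\le K/4$, then
$a(n-k)-a(-k)$ is supported on $|k|\sim K$. It is $O(|n|K^{-3})$, except at
$O(|n|K^2)$ points, where it is $O(K^{-2})$. This gives the second bound.

(ii) We may take $K$ large, replace $\A$ by a cosine at the cost $O(\tau)$,
and assume $|n_1|\ge|n_2|\ge|n_3|$. Then $|n_1|\sim|n_2|\sim K$, and the time
average is $\les(1+\tau|\Omega|)^{-1}$ with
$\Omega=(\om_{n_2}+\om_{n_3}-\om_{n_1})_+$. Let $\theta=K^{-1/40}$. The
triples for which $|n_3|\le\theta K$, or for which $n_2$ and $n_3$ form an
angle at most $\theta$, have total weight $\les\theta$. For all others,
\[
\Omega\ge|n_2|+|n_3|-|n_2+n_3|-|n|-\sqrt m\gtrsim\theta^3K .
\]
The sum is therefore $\les\theta+(\theta^3K\tau)^{-1}\sim\theta$.
\end{proof}

\section{On the Gibbs measure}\label{SEC:3}

In this section and the next we identify $\rho$ with its marginal on
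$P_ML^2(\T^3;\R^N)$, and dyadic sums are restricted to $K\le M$. Let $B$ be a
standard Brownian motion in this space. For $t\in I_K=[\log_2K,\log_2K+1]$,
put
\[
J_t=\om^{-1}\Dl_K,\qquad Y_t=\int_0^tJ_s\,dB_s,\qquad
f_t=f(Y_t),\qquad W_t=W(Y_t).
\]
The processes $f_t$ and $W_t$ are martingales. Let $Y$ be the terminal value
of $Y_t$. Its law $\mu$ is that of the truncated free field, and $Y_t=P_KY$
at the right endpoint of $I_K$. Define
\[
Z=-\sum_K\int_{I_K}J_t^2f_t\,dt .
\]

\begin{proposition}\label{PROP:stat}
Let $\nu$ have a bounded density with respect to $\rho$. There is a
probability space carrying $B$, a field $h$, and a random variable
$\EE\ge\|h\|_2^2$ such that $Y+Z+h$ has law $\nu$,
\begin{equation}\label{TE}
\E[\EE]\les1+\Ent(\nu|\rho),
\end{equation}
and, for every $K$,
\begin{equation}\label{hK}
\|\Dl_Kh\|_2\les K^{-1}\EE^{1/2}+K^{-2}\sup_{t\in I_K}\|W_t\|_\op\,\|Z+h\|_2 .
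\end{equation}
\end{proposition}

Here $\Ent$ is the relative entropy. Note that \eqref{TE} controls all $N$
components together. The difficulty is that the quartic term of $V$ becomes
weak as $N\to\infty$, whereas $W_t$ does not become small. We will use
instead that $W_t$ is almost nonnegative at low frequencies.

\begin{proof}
For an adapted drift $a$, let
\[
v=\int J_ta_t\,dt,\qquad
\mathcal J(a)=\E\Big[V(Y+v)+\frac12\int\|a_t\|_2^2\,dt\Big].
\]
We use two facts \cite[Proposition 1 and Theorem 2]{Lehec}. First, the
entropy of the law of $Y+v$ relative to $\mu$ is at most
$\frac12\E\int\|a_t\|_2^2dt$. Second, on a suitable filtered space there is a
drift $a^\nu$, the F\"ollmer drift, for which $Y+v$ has law $\nu$ and
equality holds. Consequently,
\begin{equation}\label{var}
\mathcal J(a)\ge-\log\mathcal Z,\qquad
\mathcal J(a^\nu)=-\log\mathcal Z+\Ent(\nu|\rho).
\end{equation}
For the two drifts used below, $v$ has moments of all orders.

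\step1{Completing the square}
Let $K_0$ be a large constant, to be fixed in Step 4. Write
$v_K=\Dl_Kv$, $v_{<K}=P_{K/2}v$, $v^0=P_{K_0}v$, and $W^0=W(P_{K_0}Y)$. The
martingale property gives $\E\jb{f(Y),v}=\E\int\jb{f_t,J_ta_t}dt$ and
\[
\E\jb{v,W(Y)v}=\E\jb{v^0,W^0v^0}
+\sum_{K>K_0}\E\Big[2\int_{I_K}\jb{W_tv_{<K},J_ta_t}dt+\jb{v_K,W_K(Y)v_K}\Big].
\]
For $t\in I_K$, set $\ell_t=a_t+J_t(f_t+\ind_{K>K_0}W_tv_{<K})$, and let
$\|\ell\|^2=\int\|\ell_t\|_2^2dt$. Define
\[
T_K=\int_{I_K}W_tJ_t^2f_t\,dt-(\g_K-\g_{K/2})Y,\qquad
Q_K=\int_{I_K}W_tJ_t^2W_t\,dt-(\g_K-\g_{K/2}).
\]
Expanding $V(Y+v)$, we find that $\mathcal J(a)$ equals
$\E[\frac12\|\ell\|^2+G(v)]$ plus a constant, where
\begin{align*}
G(v)={}&\frac12\jb{v^0,W^0v^0}+\frac\ld N\int\Big((Y\cdot v)|v|^2+\frac14|v|^4\Big)dx
+\sum_K\g_{K\vee K_0}\Big(\jb{Y,v_K}+\frac12\|v_K\|_2^2\Big)\\
&+\sum_{K>K_0}\Big(\frac12\jb{v_K,W_K(Y)v_K}-\jb{T_K,v_{<K}}
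-\frac12\jb{v_{<K},Q_Kv_{<K}}\Big).
\end{align*}
(If $M<K_0$, read $\g_M$ for $\g_{K\vee K_0}$.) With $h=v-Z$, this gives
\begin{equation}\label{J}
\mathcal J(a)=\mathcal J_0+\E[\Xi],\qquad\Xi=\tfrac12\|\ell\|^2+G(Z+h)-G(Z),
\end{equation}
where $\mathcal J_0$ does not depend on $a$. Since
$\Dl_Kh=\int_{I_K}(J_t\ell_t-\ind_{K>K_0}J_t^2W_tv_{<K})dt$, we have
\begin{equation}\label{hK2}
\|\Dl_Kh\|_2\les K^{-1}\|\ell\|+\ind_{K>K_0}K^{-2}\sup_{I_K}\|W_t\|_\op\|v_{<K}\|_2 .
\end{equation}
We put $\wt Y=N^{-1/2}Y$, $b=N^{-1/2}|h|^2$, $X=\|h\|_{H^{3/4}}$, and
\[
\EE=\|\ell\|^2+\|h\|_{H^{7/8}}^2+\|b\|_2^2 .
\]
Then \eqref{hK} holds.

\step2{Gaussian bounds}
Let $H_K$ be multiplication by $\TT(P_{4K}Y,\Dl_KZ,\cdot)$, and fix
$\eps=10^{-3}$. There is a functional $R\ge1$ of $B$, with
$\|R\|_{L^q(\Omega)}\les q^{5/2}$, such that for all $K$,
\begin{gather}
\sup_{t\in I_K}\sup_{x,x'}|\wick{Y_t(x)\cdot Y_t(x')}|\le RN^{1/2}K^{1+\eps},
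\qquad\|\Dl_KZ\|_\infty\le RK^{-1/2+\eps},\label{R1}\\
\|H_K\|_{H^{1/4}\to H^{-1/4}}+\|Q_K\|_{H^{1/4}\to H^{-1/4}}
+\|P_{K/2}T_K\|_{H^{-3/4}}\le RK^{-1/20}.\label{R2}
\end{gather}
Indeed, it suffices to bound each quantity in $L^2(\Omega)$ with a power of
$K$ to spare. For \eqref{R1}, argue as in Lemma \ref{LEM:prod}\,(i) and use
Doob's inequality. For $H_K$, use Lemma \ref{LEM:op}. For $Q_K$ and $T_K$,
let $C_t$ be the spectral density of $Y_t$, so that $J_t^2=\dt C_t$. By
symmetry in $n_1,n_2,n_3$, the coefficient $\cc(n)$ of Lemma \ref{LEM:prod}
integrates to
\[
3\beta\int_{I_K}\sum_{n_1+n_2+n_3=n}C_t(n_1)C_t(n_2)\dt C_t(n_3)\,dt=\Gamma_{K,n}(0).
\]
By Lemma \ref{LEM:count}\,(i), this is $\g_K-\g_{K/2}+O(N^{-1}|n|/K)$. Hence
Lemma \ref{LEM:op} applies to $Q_K$. Likewise $|\ft T_K(n)|\prec K^{-1}$ for
$|n|\le K/2$, and so $\|P_{K/2}T_K\|_{H^{-3/4}}\prec K^{-1/4}$.

For $t\in I_K$, \eqref{R1} implies
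\begin{equation}\label{W}
\|W_t-2\ld\wt Y_t\wt Y_t^T\|_\op\les RN^{-1/2}K^{1+\eps},\qquad
\|\wt Y_t\|_\infty^2+\|W_t\|_\op\les(1+RN^{-1/2})K^{1+\eps},
\end{equation}
as well as
\begin{equation}\label{Gram}
\|\wt Y_t\cdot g\|_2^2\les(1+RN^{-1/2}K^{1+\eps})\|g\|_{H^{3/4}}^2 .
\end{equation}
To see \eqref{Gram}, let $\mathcal Sg=\wt Y_t\cdot\jb\nabla^{-3/4}g$, and let
$k\in L^1$ be the kernel of $\jb\nabla^{-3/2}$. Then $\mathcal S\mathcal S^*$
has the kernel
$k(x-x')\big(\check C_t(x-x')+O(RN^{-1/2}K^{1+\eps})\big)$. The first part is
a bounded multiplier, because $\sum_l\jb l^{-3/2}\jb{n-l}^{-2}\les1$. Schur's
test bounds the second.

\step3{Expansion of $G$}
We have $G(Z+h)-G(Z)=\jb{\mathcal L,h}+G_+(h)+\sum_{i=1}^5E_i$. Here
$\mathcal L=\nabla G(Z)$ and, with $\wt Y^0=P_{K_0}\wt Y$,
\begin{gather*}
G_+(h)=\tfrac12\jb{h^0,W^0h^0}+\ld\jb{\wt Y^0\cdot h,b}+\tfrac\ld4\|b\|_2^2,
\qquad E_1=\tfrac12\jb{h,\TT(Y,Z,h)},\\
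E_2=\tfrac14\jb{h,\TT(Z,Z,h)}+\ld N^{-1/2}\jb{Z\cdot h,b}
+\tfrac12\sum_K\g_{K\vee K_0}\|h_K\|_2^2,\qquad
E_3=\ld\sum_{K>K_0}\jb{\Dl_K\wt Y\cdot h,b},\\
E_4=\tfrac12\sum_{K>K_0}\jb{h_K,W_K(Y)h_K},\qquad
E_5=-\tfrac12\sum_{K>K_0}\jb{h_{<K},Q_Kh_{<K}} .
\end{gather*}

We first claim that $\|\mathcal L\|_{H^{-3/4}}\les_{K_0}R^3$. The terms
$\Dl_K(W_K(Y)\Dl_KZ)$ and $\g_{K\vee K_0}\Dl_KY$ live at frequency $K$ and
have $L^2$-norms $\les_{K_0}R^2K^{1/2+2\eps}$. Next,
\[
\TT(Y,Z,Z)=\sum_K\TT(\Dl_KY,P_{K/8}Z,P_{K/8}Z)+\sum_KH_K(P_KZ+P_{K/2}Z),
\]
where $P_L=0$ for $L<1$. The first summand lives at frequency $\sim K$ and
has $L^2$-norm $\les R^3K^{1/2+\eps}$. The second summand, and the terms with
$T_K$ and $Q_K$, are covered by \eqref{R2}. The remaining terms are bounded
directly by \eqref{R1} and \eqref{W}.

We next claim that, with a constant independent of $K_0$,
\begin{equation}\label{Err}
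\sum_{i=1}^5|E_i|\les\big(K_0^{-1/5}+K_0^2R^2N^{-1/4}\big)\big(X^2+X\|b\|_2\big).
\end{equation}
We will use the elementary bound
\begin{equation}\label{min}
\sum_K\min\big(R^2N^{-1/2}K^{2\eps},RK^{-1/20}\big)\les R^2N^{-1/4}.
\end{equation}
For $E_1$, write
$\TT(Y,Z,\cdot)=\sum_K\TT(\Dl_KY,P_{K/8}Z,\cdot)+\sum_KH_K$. In the first sum
one factor $h$ must have frequency above $K/8$, so the $K$th term contributes
$\les R^2N^{-1/2}K^{1/2+\eps-3/4}X^2$. For the second sum, use
$\|H_K\|_{L^2\to L^2}\les R^2N^{-1/2}K^{2\eps}$, \eqref{R2}, and \eqref{min}.
The bounds for $E_2$ and $E_4$ follow from \eqref{R1} and \eqref{W}.

For $E_3$, let $S$ be a smooth cutoff to $|n|\le K/8$, bounded on $L^4$. The
$K$th term vanishes if $h$ is replaced by $Sh$. It is therefore
\[
\les N^{-1/2}\|\Dl_K\wt Y\|_\infty\|h-Sh\|_2\|h\|_4^2
\les(1+RN^{-1/2})K^{-1/4+\eps}X\|b\|_2 .
\]
For $E_5$, \eqref{W} and \eqref{Gram} give
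$\|J_tW_tg\|_2^2\les(K^{-1+\eps}+R^2N^{-1/2}K^{2\eps})\|g\|_{H^{3/4}}^2$.
Since $\g_K-\g_{K/2}\les N^{-1}$, the same bound holds for $|\jb{g,Q_Kg}|$.
Together with \eqref{R2} and \eqref{min}, this proves \eqref{Err}.

In particular, by \eqref{W},
\begin{equation}\label{crude}
\big|G(Z+h)-G(Z)-\tfrac\ld4\|b\|_2^2\big|\les_{K_0}R^3\big(X+X^2+X\|b\|_2\big).
\end{equation}

\step4{Coercivity}
We show that, for $K_0$ large enough, there are $c,C>0$ with
\begin{equation}\label{coer}
\Xi\ge c\,\EE-CR^C .
\end{equation}

Suppose first that $K_0^3R^2N^{-1/4}\le1$. By \eqref{hK2} and \eqref{W},
\[
\|h\|_{H^{7/8}}\les\|\ell\|+K_0^{-1/10}(R+\|h\|_2),
\]
and hence $\|h\|_{H^{7/8}}\les\|\ell\|+R$. By \eqref{Gram},
$\|b\|_2\les\|\wt Y^0\cdot h+b/2\|_2+X$. Thus
\[
\EE\les\|\ell\|^2+\|\wt Y^0\cdot h+b/2\|_2^2+R^2 .
\]
On the other hand, $\|h-h^0\|_{H^{3/4}}\les K_0^{-1/8}\|h\|_{H^{7/8}}$, so
\eqref{W} and \eqref{Gram} give
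\[
G_+(h)=\ld\|\wt Y^0\cdot h+b/2\|_2^2+O(K_0^{-1/8}\EE).
\]
None of these constants depends on $K_0$. With \eqref{Err} and Young's
inequality for $\jb{\mathcal L,h}$, we obtain \eqref{coer} once $K_0$ is
large. Fix such a $K_0$.

Otherwise $N\les R^8$. Now \eqref{hK2} gives
$\|h\|_{H^{7/8}}\les\|\ell\|+R^2(1+\|h\|_2)$. From \eqref{crude},
$X\le\|h\|_2^{1/7}\|h\|_{H^{7/8}}^{6/7}$, and Young's inequality, we get
$\Xi\ge c\EE-CR^C(1+\|h\|_2^2)$. Since
$\|h\|_2^2\le N^{1/2}\|b\|_2\les R^4\|b\|_2$, \eqref{coer} follows again.

\step5{Conclusion}
Choose the drift with $\ell=0$, which is defined recursively in $K$. By
\eqref{hK2} and \eqref{W},
\[
\|P_Kv\|_2\le(1+CRK^{-1/2})\|P_{K/2}v\|_2+\|\Dl_KZ\|_2 .
\]
Therefore $\|v\|_2\les R\exp(C\log^2(2+R))$. This has bounded moments,
because $R$ has a stretched exponential tail. By \eqref{hK2} and
$H^{3/4}\subset L^4$, so does $\EE$. Hence \eqref{var}, \eqref{J}, and
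\eqref{crude} give $-\log\mathcal Z\le\mathcal J_0+C$. For $a=a^\nu$, we
conclude from \eqref{var} and \eqref{coer} that
$c\E[\EE]\le C+\Ent(\nu|\rho)$.
\end{proof}

\section{Equal-time estimates}\label{SEC:4}

We have $u^\lin(t)=\A(t)u(0)+\zeta(t)$, where the Gaussian process $\zeta$ is
built from $\dt u(0)$ and $\xi$ and is independent of $u(0)$. Substituting
$u(0)=Y+v$ with $v=Z+h$, and taking $\zeta$ independent of $(B,h,\EE)$, we get
\[
P_Mu^\lin(t)=y(t)+\A(t)v,\qquad y(t)=\A(t)Y+P_M\zeta(t).
\]
The fields $y(t)$ and $Y_s$ form a free family. The cross-spectral density
of $y(t)$ and $y(t')$ is $\A(|t-t'|,n)\om_n^{-2}$, and that of $y(t)$ and
$Y_s$ is $\A(t,n)C_s(n)$.

We extend the notation $\prec$. From now on, $X\prec b$ means that
$X\le R'(1+\EE)^d$, where $d$ is a constant and $R'$ is a functional of
$(B,\zeta)$, independent of $\nu$, with
$\|R'\|_{L^q(\Omega)}\les_{q,\eps}\Ld^\eps b$ for all $q$ and $\eps$.

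\begin{lemma}\label{LEM:tr}
If $|\mathcal O(Y+v,\zeta)|\prec b$, then
$\|\mathcal O(u(0),\zeta)\|_{L^q(\Omega)}\les_{q,\eps}\Ld^\eps b$ for
$u(0)\sim\rho$.
\end{lemma}

\begin{proof}
Let $\mathcal O_q(u)=\|\mathcal O(u,\zeta)\|_{L^q_\zeta}/(\Ld^\eps b)$. Then
$\mathcal O_q(Y+v)\le R''(1+\EE)^d$, where $R''$ has bounded moments. Let
$A=\{\mathcal O_q>r\}$, and apply Proposition \ref{PROP:stat} to
$\nu=\rho(\,\cdot\,|A)$. By the Cauchy--Schwarz inequality,
\[
r^{1/d}\le\E[(R'')^{1/d}]\,\E[1+\EE]\les1+\log(1/\rho(A)).
\]
Thus $\mathcal O_q$ has a stretched exponential tail under $\rho$.
\end{proof}

By \eqref{hK}, Lemma \ref{LEM:prod}\,(i), and Sobolev's inequality, for
$K\les\Ld$ and any multiplier $|\mm|\le1$,
\begin{equation}\label{v}
\|\Dl_Kh\|_2\prec K^{-1},\quad\|\mm\Dl_Kv\|_3\prec K^{-1/2},\quad
\|\mm\Dl_Kv\|_6\prec1,\quad\|\mm\Dl_Kv\|_\infty\prec K^{1/2}.
\end{equation}

\begin{lemma}\label{LEM:F}
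Let $\Ld\le M$, $K\le4\Ld$, and $L\le\min(K,\Ld)$. Then
$\|P_K(W_\Ld(Y)P_Lv)\|_2\prec K$ and
\[
\big\|P_K\big(F_\Ld(Y+v)-f_\Ld(Y)-W_\Ld(Y)P_Lv\big)\big\|_2\prec KL^{-1/2}.
\]
\end{lemma}

\begin{proof}
Replace $Y,v$ by $P_\Ld Y,P_\Ld v$ and use \eqref{exp}. For $K'\le K$,
\[
\|P_K(W_\Ld(Y)\Dl_{K'}v)\|_2\le\|P_{2K}W_\Ld(Y)\|_\infty\|\Dl_{K'}v\|_2
\prec K(K')^{-1/2}.
\]
It remains to show that all other terms are $\prec K^{1/2}$. For $K'>K$, the
term with $\Dl_{K'}h$ is at most
$\|P_{2K'}W_\Ld(Y)\|_\infty\|\Dl_{K'}h\|_2\prec1$. By Lemma
\ref{LEM:prod}\,(ii), the term with $\Dl_{K'}Z$ is
$\prec N^{-1/2}K^{1/2}+K^{3/2}/K'$. Next,
$\|\TT(P_{8K}Y,v,v)\|_2\prec K^{1/2}$. In $P_K\TT(\Dl_{K'}Y,v,v)$ with
$K'>8K$, one factor $v$ has frequency above $K'/8$, so an
$L^\infty\times L^3\times L^6$ estimate and \eqref{v} give $\prec1$. Finally,
$\|\TT(v,v,v)\|_2\prec1$ and $\g_\Ld\|P_K(Y+v)\|_2\prec K^{1/2}$.
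\end{proof}

Lemmas \ref{LEM:tr} and \ref{LEM:F}, with \eqref{v}, yield
\begin{equation}\label{stat}
\begin{gathered}
\|P_KF_\Ld(u(0))\|_{L^q(\Omega;L^2)}\les K^{3/2}\Ld^\eps\qquad(\Ld\le M),\\
\|P_Ku^\lin(t)\|_{L^q(\Omega;L^\infty)}\les N^{1/2}K^{1/2+\eps},\qquad
\|\ft u(0,n)\|_{L^q(\Omega)}\les N^{1/2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{LEM:key}
Let $2^{10}\le K\le\Ld\le M$, $|n|\le K^{1/8}$, and $\tau=K^{-9/10}$. Put
$\Gamma=\Gamma_{K,n}$ and
$\varphi(u)=\big(f_K(u)-f_{K/2}(u)\big)\ft{\ }(n)$. Then
\begin{gather}
\Big\|\frac1\tau\int_0^\tau\varphi(u^\lin(t))\,dt\Big\|_{L^q(\Omega)}
\les K^{-1/120+\eps},\label{key1}\\
\big\|\varphi'(u^\lin(t))\big[\D(t)F_\Ld(u(0))\big]+\Gamma'(t)\ft u(0,n)\big\|_{L^q(\Omega)}
\les\tau K^{7/4}\Ld^\eps\qquad(0\le t\le\tau).\label{key2}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{LEM:tr}, it suffices to prove the corresponding $\prec$ bounds.

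\step1{Proof of \eqref{key1}}
Here all frequencies are $\les K$. We expand $\varphi(y(t)+\A(t)v)$ in powers
of $v$.

By \eqref{cov}, the term of order zero has second moment
$N\tau^{-2}\iint\Gamma(|t-t'|)\,dt\,dt'$. This is $\les K^{-1/40}$ by Lemma
\ref{LEM:count}\,(ii).

The term of order one is $\sum_{|k|\le K}\mathsf W(k)\ft v(k)$, where
\[
\mathsf W(k)=\frac1\tau\int_0^\tau\A(t,k)
\big(W_K(y(t))-\ind_{|k|\le K/2}W_{K/2}(y(t))\big)\ft{\ }(n-k)\,dt .
\]
By \eqref{cov} and Lemma \ref{LEM:count}\,(ii),
\[
\E\sum_{|k|\le K}\frac{|\mathsf W(k)|^2}{\om_k^2}
=\frac{3N\beta}{\tau^2}\iint\sum\nolimits^*
\frac{\A(t,n_3)\A(t',n_3)}{\om_{n_3}^2}
\prod_{i=1}^2\frac{\A(|t-t'|,n_i)}{\om_{n_i}^2}\,dt\,dt'\les K^{-1/40}.
\]
Let $L\sim K^{1/120}$. Since $\|P_Kh+P_LZ\|_{H^1}\prec L^{1/2}$, this part of
$v$ contributes $\prec K^{-1/80}L^{1/2}\sim K^{-1/120}$. To $\Dl_{K'}Z$ with
$L<K'\le K$ we apply Lemma \ref{LEM:prod}\,(ii). The remainder is
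$\prec L^{-1}$, and the double contraction is
\[
-3\beta\int_{I_{K'}}\sum\nolimits^*C_s(n_1)C_s(n_2)\partial_sC_s(n_3)
\Big(\frac1\tau\int_0^\tau\prod_{i=1}^3\A(t,n_i)\,dt\Big)\ft Y_s(n)\,ds .
\]
By Lemma \ref{LEM:count}\,(ii), this is $\prec N^{-1/2}K^{-1/40}$.

In the term of order two, some factor has frequency above $K/2$. As $n$ is
small, one of the factors $v$ then has frequency above $K/8$. So this term is
a sum of boundedly many expressions $\TT(y',\A(t)\Dl_{K'}v,v')\ft{\ }(n)$.
Here $K/4\le K'\le K$, $y'$ is a projection of $P_Ky(t)$, and $v'$ is a
bounded multiplier applied to $P_Kv$. The part with $\Dl_{K'}h$ is
$\prec K^{1/2}K^{-1}$. By Lemma \ref{LEM:op}, the part with $\Dl_{K'}Z$ is
$\prec\jb n^{1/4}K^{-1/16}\|v'\|_{H^{1/4}}\prec K^{-1/32}$. The term of order
three contains a factor $\Dl_Kv$, and is $\prec K^{-1/2}$ by \eqref{v}.

\step2{Proof of \eqref{key2}}
Let $\mm=(\tau K^2)^{-1}P_K\D(t)$, so that $|\mm|\le K^{-2}$. Write
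$y=P_Ky(t)$ and $v^\flat=P_Lv$ with $L\sim K^{1/2}$, $L\ge|n|$. By \eqref{v}
and Lemma \ref{LEM:F},
\begin{align*}
W_K(y(t)+\A(t)v)&=W(y)+\TT(y,\A(t)v^\flat,\cdot)+r_1,&\|r_1\|_2&\prec K^{1/4},\\
\mm F_\Ld(Y+v)&=\mm f_\Ld(Y)+\mm(W_\Ld(Y)v^\flat)+r_2,&\|r_2\|_2&\prec K^{-5/4}.
\end{align*}
The $L^2$-norms of the explicit terms are $\prec K$ and $K^{1/2}$ in the
first line, and $\prec K^{-1/2}$ and $K^{-1}$ in the second. Up to an error
$\prec K^{-1/4}$ in $L^1$, the product of the two lines is therefore
\[
W(y)\,\mm f_\Ld(Y)+W(y)\,\mm(W_\Ld(Y)v^\flat)+\TT(y,\A(t)v^\flat,\mm f_\Ld(Y)).
\]
Expand $v^\flat$ in its $O(L^3)$ modes and apply Lemma \ref{LEM:prod}\,(ii).
The $n$th Fourier coefficient equals $\cc(n)(\ft Y(n)+\ft v(n))$ up to an
error $\prec K^{-1}L^{3/2}\sim K^{-1/4}$. Since $\D=-\A'/\om^2$,
\[
\tau K^2\cc(n)=-\beta\,\dt\sum_{\substack{n_1+n_2+n_3=n\\|n_i|\le K}}
\prod_{i=1}^3\frac{\A(t,n_i)}{\om_{n_i}^2}.
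\]
Subtracting the same computation for $K/2$ gives \eqref{key2}.
\end{proof}

\section{Mean-field limit of the invariant Gibbs dynamics}\label{SEC:5}

\subsection{Time averages of the nonlinearity}

For $2\le K\le M$, let
\[
D_{K,n}(t)=\big(F_K(u(t))-F_{K/2}(u(t))\big)\ft{\ }(n)\in\mathbb C^N,\qquad
\mathcal I_{K,n}(t)=\int_0^tD_{K,n}(s)\,ds .
\]

\begin{proposition}\label{PROP:avg}
For every $2\le q<\infty$ there is $\delta_q>0$ such that, for all $K,n,j$,
\[
\Big\|\sup_{0\le t\le1}|(\mathcal I_{K,n}(t))_j|\Big\|_{L^q(\Omega)}
\les N^{-1/2}\jb n^2K^{-\delta_q}.
\]
\end{proposition}

\begin{proof}
By \eqref{stat} and stationarity,
\begin{equation}\label{D}
\|D_{K,n}(t)\|_{L^q(\Omega)}\les\jb n^{3/2}K^\eps .
\end{equation}
Define
\[
\BB=1+\sup_{K\le M}\ \sup_n\ \sup_{0\le t\le1}
K^{1/200}\jb n^{-2}\,\E|\mathcal I_{K,n}(t)|,
\]
which is finite for each $M$. Interpolating between $L^1(\Omega)$ and
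$L^{2q}(\Omega)$ with \eqref{D}, we get
\begin{equation}\label{int}
\|\mathcal I_{K,n}(t)\|_{L^q(\Omega)}\les\BB^\theta\jb n^2K^{-\theta/400},
\qquad\theta=\frac1{2q-1}.
\end{equation}
We will prove that $\BB\les\BB^{2/7}$, and hence $\BB\les1$. This suffices:
apply \eqref{sym} to \eqref{D} and \eqref{int} at fixed times, and use
$\sup|g|^2\le2\|g\|_{L^2_t}\|g'\|_{L^2_t}$ for $g(0)=0$.

By \eqref{D}, we only need to consider $K\ge2^{10}$ and $|n|\le K^{1/8}$. Let
$\tau,\varphi,\Gamma$ be as in Lemma \ref{LEM:key}, and choose
$\Ld=\min(K^{20000},M)$. Any factor $\Ld^\eps$ is then of the form $K^\eps$.

\step1{Comparison with the linear flow}
Fix $0\le t\le\tau$. For $0\le s\le t$, let $U_s$ be the projection $P_K$ of
the solution of \eqref{LW} at time $t$, started from $\vec u(s)$ at time $s$.
Thus $U_0=P_Ku^\lin(t)$ and $U_t=P_Ku(t)$. By stationarity, $(U_s,u(s))$ has
the law of $(P_Ku^\lin(t-s),u(0))$. Duhamel's formula reads
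\[
U_s-U_0=-\int_0^sw(s')\,ds'-r(s),
\]
where
\[
w(s)=\D(t-s)P_KF_\Ld(u(s)),\qquad
r(s)=\int_0^s\D(t-s')P_K(F_M-F_\Ld)(u(s'))\,ds' .
\]
By \eqref{stat}, $\|w(s)\|_{L^4(\Omega;L^2)}\les\tau K^{3/2+\eps}$. The term
$r$ vanishes if $\Ld=M$. Otherwise, integrate by parts in $s'$, and sum
\eqref{int} with $q=4$ over the scales above $\Ld$ and the modes $|n'|\le K$.
This gives
\[
\|r(s)\|_{L^4(\Omega;L^2)}\les\BB^{1/7}K^5\Ld^{-1/2800}\le\BB^{1/7}K^{-2}.
\]
Consequently, $\|U_s-U_0\|_{L^4(\Omega;L^2)}\les\BB^{1/7}K^{-3/10+\eps}$.

By \eqref{stat}, on the segment joining $U_0$ to $U_s$, the norms of
$\varphi'$ and $\varphi''$ as forms on $L^2$ are $O(K^{1+\eps})$ and
$O(K^{1/2+\eps})$ in every $L^q(\Omega)$. Expand $\varphi(U_t)$ around $U_0$
to second order, and then replace $\varphi'(U_0)[w(s)]$ by
$\varphi'(U_s)[w(s)]$. We obtain
\[
\E\Big|\varphi(u(t))-\varphi(u^\lin(t))+\int_0^t\varphi'(U_s)[w(s)]\,ds\Big|
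\les\BB^{2/7}K^{1/2-3/5+\eps}.
\]

\step2{Cancellation of the counterterm}
By \eqref{key2} and stationarity, we may replace $\varphi'(U_s)[w(s)]$ by
$-\Gamma'(t-s)\ft u(s,n)$, at the total cost
$\tau^2K^{7/4+\eps}=K^{-1/20+\eps}$. Since $\dt u(s)$ is a white noise,
$\E|\ft u(s,n)-\ft u(0,n)|\les\tau N^{1/2}$. As $|\Gamma'|\les N^{-1}\tau K^2$,
we may further replace $\ft u(s,n)$ by $\ft u(0,n)$ at the cost $\tau^3K^2$.
Finally, $D_{K,n}(t)=\varphi(u(t))+\Gamma_{K,0}(0)\ft u(t,n)$. Hence, in
$L^1(\Omega)$,
\[
D_{K,n}(t)=\varphi(u^\lin(t))
+\big(\Gamma(t)+\Gamma_{K,0}(0)-\Gamma_{K,n}(0)\big)\ft u(0,n)
+O(\BB^{2/7}K^{-1/20+\eps}).
\]
Average over $t\in[0,\tau]$. By \eqref{key1}, \eqref{stat}, and both parts of
Lemma \ref{LEM:count},
\[
\E|\mathcal I_{K,n}(\tau)|\les\BB^{2/7}\tau K^{-1/200}.
\]
For $t\le1$, cut $[0,t]$ into intervals of length $\tau$ and one shorter
interval. Use stationarity on the former and \eqref{D} on the latter. This
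proves $\BB\les\BB^{2/7}$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:1}}

(i) We have $u(t)-u^\lin(t)=-\int_0^t\D(t-s)P_MF_M(u(s))\,ds$. Fix a dyadic
$L\le M$ and an integer $p\ge7/\delta_q$. Let $\Ld=\min(L^p,M)$, and split
$F_M=F_\Ld+(F_M-F_\Ld)$. Cut the integral at the integers, and integrate the
second part by parts. By \eqref{prop}, for $t\in[T,T+1]$,
\begin{align*}
\|\Dl_L(\vec u_j-\vec u_j^{\,\lin})(t)\|_{\HH^{-1/2-\eps}}
\les\sum_{0\le k\le T+1}e^{-c(T-k)}
\Big(&L^{-3/2-\eps}\int_k^{k+1}\|P_LF_\Ld(u)_j\|_2\,ds\\
&+L\sum_{|n|\le L}\sum_{K>\Ld}\sup_{k\le s\le k+1}\Big|\int_k^s(D_{K,n})_j\Big|\Big).
\end{align*}
Use \eqref{stat} with $\eps/(2p)$ in place of $\eps$, together with
\eqref{sym}, Proposition \ref{PROP:avg}, and stationarity. The bracket is
$\les N^{-1/2}(L^{-\eps/2}+L^{-1})$ in $L^q(\Omega)$. Summing in $k$ and $L$
proves (i).

(ii) Proposition \ref{PROP:stat} with $\nu=\rho$ gives $P_Mu(0)=Y+v$ with
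$\E\|v\|_2^2\les1$. As in \cite{LLO}, we apply an independent uniform
permutation to the components. This preserves both marginal laws and gives
$\E\|v_j\|_2^2\les N^{-1}$ for every $j$. Let $\Phi$ solve \eqref{LW} with
data $(u(0)-v,\dt u(0))\sim(\mu_1\otimes\mu_0)^{\otimes N}$. Then
$u^\lin-\Phi=\A(t)v$, and (ii) follows from (i) and \eqref{prop}.\qed

\subsection{Proof of Theorem \ref{THM:2}}

The law of $(\vec\Phi,\xi)$ does not depend on $M$. By Theorem
\ref{THM:1}\,(ii), $\vec u$ is bounded in
$L^2(\Omega;C([0,T];\HH^{-1/2-\eps/2}))$. For tightness, it thus suffices to
prove equicontinuity in probability of each Fourier mode. For $|n|,K\le M$,
\begin{equation}\label{weak}
\dt\ft u(\cdot,n)\Big|_0^t
+\int_0^t\big(\kappa\dt\ft u+\om_n^2\ft u+\ft{F_K(u)}-\sqrt{2\kappa}\,\ft\xi\,\big)(s,n)\,ds
=-\sum_{K<K'\le M}\mathcal I_{K',n}(t).
\end{equation}
By Proposition \ref{PROP:avg}, the right-hand side is
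$O(\jb n^2K^{-\delta_2})$ in $L^2(\Omega;C([0,T]))$, uniformly in $M$. For
fixed $K$, the first three terms of the integrand are bounded in
$L^2(\Omega)$. Equicontinuity follows.

Each $F_K$ is a continuous function of finitely many modes. By Fatou's lemma,
the bounds of Proposition \ref{PROP:avg} and Theorem \ref{THM:1}, and the
bound on the left-hand side of \eqref{weak}, pass to any limit point. So
$\int_0^tF_K(u)\,ds$ converges almost surely in $C([0,T];H^{-4})$, and letting
$K\to\infty$ in \eqref{weak} gives the equation. Stationarity is preserved
under weak limits.\qed

\section{Fluctuations of the Wick square}\label{SEC:6}

We now prove Theorem \ref{THM:3}. Throughout, $o(1)$ refers to
$N,M\to\infty$, and constants may depend on the modes and on a bound for the
times involved. Let $\s^K=N^{-1/2}(|P_Ku|^2-Nc_K)$. Define $\s^{K,\lin}$ in
the same way from $u^\lin$, and put $\s^\lin=\s^{M,\lin}$. The symbols $\E_0$
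and $\Cov_0$ (bilinear) refer to the free theory $\ld=0$.

A \emph{Gram variable} is an expression $N^{-1/2}\sum_j(q_j-\E_0q_j)$, where
$q_j$ is a fixed quadratic form in finitely many modes of
$\vec u_j^{\,\lin}$ at finitely many times. Substituting $y(t)+\A(t)v$ and
using Lemma \ref{LEM:tr}, we see that Gram variables are bounded in every
$L^q(\Omega)$. In particular, $\s_n^{K,\lin}$ is Lipschitz in time with
values in $L^q(\Omega)$, uniformly in $N$ and $M$.

\step1{Truncation}
Let $K\ge4|n|$, and substitute $y(t)+\A(t)v$ in
$\s_n^{K,\lin}(t)-\s_n^{K/2,\lin}(t)$. The Gaussian term has variance
$\les K^{-1}$. The cross term involves only $\Dl_Kv$ and $\Dl_{K/2}v$. Its
$h$-part is $\prec K^{-1/2}$ by \eqref{v}, and its $Z$-part is $\prec K^{-1}$
by Lemma \ref{LEM:prod}\,(ii). The term quadratic in $v$ is $\prec K^{-1/2}$.
By Lemma \ref{LEM:tr} and stationarity,
\begin{equation}\label{tail}
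\|\s_n(t)-\s_n^K(t)\|_{L^q(\Omega)}
+\|\s_n^\lin(t)-\s_n^{K,\lin}(t)\|_{L^q(\Omega)}\les K^{-1/4}.
\end{equation}
We also note that, in $L^q(\Omega)$,
\begin{equation}\label{FL}
F_\Ld(u)=\ld N^{-1/2}\s^\Ld P_\Ld u+O_\Ld(N^{-1/2}).
\end{equation}

Let $\Pi_n^K$ be the sum defining $\Pi_n$, restricted to $|k|,|l|\le K$. For
large $K$, $e^{\kappa t}(\Pi_n^K-\Pi_n^{K/2})$ is a sum of $O(K^3)$
exponentials with coefficients $O(K^{-4})$. Their frequencies are either
$O(1)$ or $\pm2|k|+O(1)$. Each unit interval contains $O(K^2)$ frequencies of
the second kind. The norm in $H^1(0,T)$ is therefore $O(K^{-1/2})$, and
$\Pi_n^K\to\Pi_n$ in $H^1_{\rm loc}$.

\step2{The linearized dynamics}
Fix $K\le\Ld$. By Duhamel's formula and Proposition \ref{PROP:avg},
\[
P_K(u-u^\lin)(t)=-\int_0^t\D(t-s)P_KF_\Ld(u(s))\,ds+O_K(\Ld^{-\delta}),
\]
where $\delta=\delta_q$. By Theorem \ref{THM:1}, each mode of $u-u^\lin$ is
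$O(1)$. Hence
\[
\s^K=\s^{K,\lin}+2N^{-1/2}P_Ku^\lin\cdot P_K(u-u^\lin)+O_K(N^{-1/2}),
\]
and, for $s\le t$,
\[
N^{-1}\ft u^{\,\lin}(t,l)\cdot\ft u(s,l')=\ind_{l+l'=0}\,\A(t-s,l)\om_l^{-2}+O(N^{-1/2}).
\]
Insert \eqref{FL}, and observe that
$(\Pi_n^K)'(t)=-2\sum\D(t,k)\A(t,l)\om_l^{-2}$, with the sum over $k+l=n$ and
$|k|,|l|\le K$. In $L^2(\Omega)$ we get
\[
\s_n^K(t)=\s_n^{K,\lin}(t)+\ld\int_0^t(\Pi_n^K)'(t-s)\s_n^\Ld(s)\,ds
+O_K(\Ld^{-\delta})+O_\Ld(N^{-1/2}).
\]
Let $N,M\to\infty$, then $\Ld\to\infty$, and then $K\to\infty$. By Step 1,
\begin{equation}\label{lin}
\s_n(t)=\s_n^\lin(t)+\ld\int_0^t\Pi_n'(t-s)\s_n(s)\,ds+o(1)
\end{equation}
in $L^2(\Omega)$, locally uniformly in $t$.

\step3{Gram variables are asymptotically Gaussian}
Let $X,X'$ be real Gram variables in the modes $|n|\le K$. We can write
$X=N^{-1/2}\sum_j(z_j\cdot Qz_j-\operatorname{tr}Q)$ with $Q$ symmetric, and
likewise $X'$ with $Q'$. Here $z_j\in\R^d$ lists the real Fourier coordinates
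of $\om P_Ku_j(0)$, followed by auxiliary standard Gaussians independent of
$u(0)$. Write $P_Ku_j(0,x)=a(x)\cdot z_j$ and $\Psi=e^{i\theta X'}$.
Integration by parts in the $z_j$ gives
\begin{equation}\label{DS}
\E[X\Psi]+\E\jb{F_M(u(0)),\mathcal G}
=\frac{2i\theta}N\sum_j\E[Qz_j\cdot Q'z_j\,\Psi],\qquad
\mathcal G_j=N^{-1/2}(a\cdot Qz_j)\Psi ,
\end{equation}
where the pairing is bilinear. The right-hand side is
$i\theta\Cov_0(X,X')\E\Psi+o(1)$.

We claim that $F_M$ may be replaced by $F_\Ld$ with an error
$O(\Ld^{-\delta_2/4})$. Run an independent copy of the stationary dynamics
from $u(0)$, keeping the auxiliary variables frozen. Then $\mathcal G(t)$ and
$\dt\mathcal G(t)$ are bounded in $L^2(\Omega)$, because at each time the
velocity is a white noise independent of the $z_j$. Average over
$t\in[0,\tau]$ by stationarity, and replace $\mathcal G(t)$ by
$\mathcal G(0)$. Proposition \ref{PROP:avg} and \eqref{D} give
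\[
|\E\jb{(F_L-F_{L/2})(u(0)),\mathcal G}|\les\tau^{-1}L^{-\delta_2}+\tau L^\eps .
\]
Take $\tau=L^{-\delta_2/2}$ and sum over $L>\Ld$. This proves the claim.

Next, for $\Ld\ge K$,
\[
N^{-1}\sum_jP_\Ld u_j(0,x)\,a(x)\cdot Qz_j=a(x)\cdot Qa(x)+O_\Ld(N^{-1/2}),
\]
and $a(x)\cdot Qa(x)=\frac12\Cov_0(X,\s(0,x))$. With \eqref{FL} and
\eqref{tail}, \eqref{DS} becomes
\begin{equation}\label{DS2}
\E[X\Psi]+\frac\ld2\sum_n\Cov_0(X,\overline{\s_n(0)})\,\E[\s_n(0)\Psi]
=i\theta\Cov_0(X,X')\,\E\Psi+o(1).
\end{equation}
The sum is finite, and the error is locally uniform in $\theta$. By
linearity we may take $X=\s_n^L(0)$. Letting $L\to\infty$ with \eqref{tail},
we obtain
\[
(1+\ld\Pi_n(0))\,\E[\s_n(0)\Psi]=i\theta\Cov_0(\s_n(0),X')\,\E\Psi+o(1).
\]
Substituting this into \eqref{DS2} with $X'=X$ gives
$\E[Xe^{i\theta X}]=i\theta\,\mathcal C(X,X)\,\E e^{i\theta X}+o(1)$, where
\begin{equation}\label{C}
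\mathcal C(X,X')=\Cov_0(X,X')-\frac\ld2\sum_n
\frac{\Cov_0(X,\overline{\s_n(0)})\Cov_0(\s_n(0),X')}{1+\ld\Pi_n(0)} .
\end{equation}
Solving this differential equation for the characteristic function, we see
that Gram variables converge jointly to centered Gaussians with covariance
$\mathcal C$.

\step4{Conclusion}
Since $\Pi_n'\in L^1_{\rm loc}$, the Volterra equation \eqref{lin} has a
locally integrable resolvent kernel $\mathfrak r_n$, and
$\s_n=\s_n^\lin+\mathfrak r_n*\s_n^\lin+o(1)$. By \eqref{tail} and Riemann
sums, $\s_n(t)$ is approximated arbitrarily well in $L^2(\Omega)$ by Gram
variables. Hence the $\s_n(t)$ converge jointly to a centered Gaussian
process, which inherits stationarity and translation invariance. Covariances
converge because of the moment bounds. Now
$\Cov_0(\s_n^\lin(t),\overline{\s_n(0)})\to2\Pi_n(t)$, so \eqref{C} yields
\[
\E\big[\s_n^\lin(t)\overline{\s_n(0)}\big]\longrightarrow
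2\Pi_n(t)-\frac{2\ld\Pi_n(t)\Pi_n(0)}{1+\ld\Pi_n(0)}=\frac{2\Pi_n(t)}{1+\ld\Pi_n(0)} .
\]
Multiplying \eqref{lin} by $\overline{\s_n(0)}$ and taking expectations gives
\eqref{Volt}. This proves (i).

For (ii), let $X(u)=N^{-1/2}(|\int u\,dx|^2-N/m)$. By \eqref{C}, $X(u(0))$
converges to a Gaussian of variance
\[
\frac2{m^2}-\frac{2\ld}{m^4(1+\ld\Pi_0(0))},
\]
whereas $X(\phi)$ converges to a Gaussian of variance $2/m^2$. If the sum in
(ii) tended to zero along a subsequence, then $X(u(0))-X(\phi)$ would tend to
zero in $L^1(\Omega)$ by the Cauchy--Schwarz inequality. This is a
contradiction.\qed

\end{document}
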